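\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs of an explicit bound for Siegel zeros of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ralaivaosaona and Razakarinoro proved that if $-d$ is a fundamental discriminant with $d>3\cdot10^8$, then every real zero $\beta$ of $L(s,(\frac{-d}{\cdot}))$ satisfies $1-\beta>6.5/\sqrt d$. We obtain this, with $14$ in place of $6.5$, in about a page from Hecke's integral formula and the class number bound that they use. A second, independent short proof needs no information on class numbers.
\end{abstract}

{\small\textbf{Subject Classification Codes:} 11M20}

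\section{Introduction}

Let $-d<0$ be a fundamental discriminant, let $\chi(n)=(\frac{-d}{n})$, and let $L(s,\chi)$ be the entire function given for $\re(s)>1$ by
\[
L(s,\chi)=\sum_{n=1}^{\infty}\frac{\chi(n)}{n^s}.
\]
This function has no real zero $s\geq1$. Throughout, $\beta$ denotes a zero in $(0,1)$, if there is one, and $h$ is the class number of $\mathbb{Q}(\sqrt{-d})$. The problem is to keep $\beta$ away from $1$.

The estimate $1-\beta\gg1/\sqrt d$ goes back to Haneke \cite{Haneke}, Goldfeld and Schinzel \cite{GS}, and Pintz \cite{Pintz}. Ralaivaosaona and Razakarinoro \cite[Theorem~1]{RR} made it explicit: $1-\beta>6.5/\sqrt d$ for $d>3\cdot10^8$. For smaller $d$ there is no positive zero \cite{Watkins1}. The argument in \cite{RR} starts from Watkins' bound $h\geq101$ \cite{Watkins2}. It then needs a contour integral, explicit bounds for $\zeta$ and $L$ on the line $\re(s)=1$, numerical integration, a computer-verified estimate for prime powers, and separate treatments of three ranges of $d$. We keep Watkins' bound and dispense with all the rest.

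\begin{theorem}\label{thm:main}
Let $-d$ be a fundamental discriminant with $d>3\cdot10^8$. If $\beta>0$ and $L(\beta,\chi)=0$, then
\[
1-\beta>\frac{14}{\sqrt d}.
\]
\end{theorem}

The idea is to evaluate Hecke's formula at $s=\beta$ and to estimate it one reduced form at a time. This gives inequality \eqref{eq:key} below, an explicit counterpart of the asymptotic inequality of Goldfeld and Schinzel. Real zeros were studied one form at a time by Bateman and Grosswald \cite{BG}, Low \cite{Low} and Watkins \cite{Watkins1}. The sum $\sum1/a$ in \eqref{eq:key} also appears in the formulas for $L'/L(1,\chi)$ of Granville and Stark \cite{GrSt} and T\'afula \cite{Tafula}. Our count of forms is a cruder version of the one in \cite[Lemma~2]{RR}.

Since October 2026 there has been another route. OpenAI \cite{OpenAI} proved that $1-\beta\gg1/\log d$, and the proof was reworked by Banks \cite{Banks}, Kerr \cite{Kerr}, Granville \cite{Granville} and others. Guo \cite{Guo} obtained $1-\beta>1/(100\log d)$, which implies the theorem of \cite{RR}. His proof is much longer than our proof of Theorem~\ref{thm:main}, but it avoids Watkins' deep result. For the reader who counts that result as part of the cost, we show that this route can also be made short.

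\begin{theorem}\label{thm:t2}
Let $-d<0$ be any fundamental discriminant. If $\beta>0$ and $L(\beta,\chi)=0$, then
\[
\frac1{1-\beta}\leq30\log d+240.
\]
\end{theorem}

Theorem~\ref{thm:t2} implies Theorem~\ref{thm:main}, because $(30\log d+240)/\sqrt d$ is decreasing and is less than $840/17000<1/14$ at $d=3\cdot10^8$. Its proof uses only textbook facts. The method is not ours, and we credit its ingredients in Section~\ref{sec-t2}.

Section~\ref{sec-pre} contains two lemmas on reduced forms, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec-tmain}. That completes the first proof. Section~\ref{sec-t2} proves Theorem~\ref{thm:t2} and is independent of the two sections before it. Section~\ref{sec-conc} comments on the role of the class number.

\section{Preliminary results}\label{sec-pre}

In this section and the next, $d>3\cdot10^8$, and $Q(m,n)=am^2+bmn+cn^2$ runs over the $h$ reduced forms of discriminant $-d$. These satisfy $-a<b\leq a\leq c$, and hence $3a^2\leq d$.

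\subsection{Theta series of reduced forms}

For $t>0$, put
\[
\theta_Q(t):=\sum_{(m,n)\neq(0,0)}e^{-2\pi tQ(m,n)/\sqrt d}.
\]
We recall Hecke's formula (see, for example, \cite[Chapter~22]{IK}): for $s\neq0,1$,
\begin{equation}\label{eq:hecke}
2\Big(\frac{\sqrt d}{2\pi}\Big)^{s}\Gamma(s)\zeta(s)L(s,\chi)
=\sum_Q\left(\int_1^\infty\theta_Q(t)\,(t^{s-1}+t^{-s})\,dt-\frac1s-\frac1{1-s}\right).
\end{equation}
Indeed, for $\re(s)>1$ we have $2\zeta(s)L(s,\chi)=\sum_Q\sum_{(m,n)\neq(0,0)}Q(m,n)^{-s}$, so the left side is $\sum_Q\int_0^\infty\theta_Q(t)t^{s-1}dt$. Poisson summation gives $1+\theta_Q(1/t)=t(1+\theta_Q(t))$. Using this on $0<t<1$ yields \eqref{eq:hecke}, which extends to all $s\neq0,1$ by analytic continuation.

\begin{lemma}\label{lem:theta}
For every reduced form $Q$,
\[
\int_1^\infty\theta_Q(t)\Big(1+\frac1t\Big)\,dt<\frac{\pi\sqrt d}{6a}+3.
\]
\end{lemma}

\begin{proof}
Put $y=\sqrt d/(2a)\geq\sqrt3/2$. Completing the square gives
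\[
\frac{2Q(m,n)}{\sqrt d}=\frac1y\Big(m+\frac{bn}{2a}\Big)^2+yn^2.
\]
The sum of a nonnegative unimodal function over $\Z$ differs from its integral by at most its maximum. Thus, for every real $\xi$,
\begin{equation}\label{eq:gauss}
\Big|\sum_{m\in\Z}e^{-\pi t(m+\xi)^2/y}-\sqrt{y/t}\,\Big|\leq1.
\end{equation}
Write $\theta_Q=\varphi+\psi$, where $\varphi(t)=\sum_{m\neq0}e^{-\pi tm^2/y}$ collects the terms with $n=0$.

By \eqref{eq:gauss} we have $\varphi(t)\leq\sqrt{y/t}\leq\varphi(t)+2$, so
\[
\int_1^\infty\varphi(t)\,\frac{dt}t\leq2\sqrt y=\int_0^1\sqrt{y/t}\,dt\leq\int_0^1\varphi(t)\,dt+2.
\]
Adding $\int_1^\infty\varphi(t)\,dt$ to both ends, we get
\[
\int_1^\infty\varphi(t)\Big(1+\frac1t\Big)dt\leq\int_0^\infty\varphi(t)\,dt+2=\sum_{m\neq0}\frac{y}{\pi m^2}+2=\frac{\pi y}3+2.
\]

For $t\geq1$, \eqref{eq:gauss} also gives $\psi(t)\leq2(1+\sqrt y)\sum_{n\geq1}e^{-\pi tyn^2}$. Since $(1+\sqrt y)/y<3$ and $e^{\pi y}>e^2>7$, it follows that
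\[
\int_1^\infty\psi(t)\Big(1+\frac1t\Big)dt\leq4(1+\sqrt y)\sum_{n\geq1}\frac{e^{-\pi y}}{\pi yn^2}<\frac{2\pi}7<1.
\]
The two estimates add up to the claim.
\end{proof}

\subsection{Using the class number}

Watkins \cite{Watkins2} proved that every negative fundamental discriminant with class number at most $100$ has absolute value at most $2383747$. Hence $h\geq101$.

\begin{lemma}\label{lem:h}
We have $\displaystyle\frac1h\sum_Q\frac1a<0.136$.
\end{lemma}

\begin{proof}
At most $a$ reduced forms have first coefficient $a$, because $b$ lies in $(-a,a]$, has the parity of $d$, and determines $c$. Discarding the terms with $a\geq14$, which are not positive, we find
\[
\sum_Q\Big(\frac1a-\frac1{14}\Big)\leq\sum_{a=1}^{13}a\Big(\frac1a-\frac1{14}\Big)=\frac{13}2.
\]
So the average of $1/a$ is at most $\frac1{14}+\frac{13}{202}<0.136$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec-tmain}

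Take $s=\beta$ in \eqref{eq:hecke}, so that the left side vanishes. For $t\geq1$ we have $(1-t^{\beta-1})(1-t^{-\beta})\geq0$, that is, $t^{\beta-1}+t^{-\beta}\leq1+1/t$. Lemma~\ref{lem:theta} therefore gives
\[
h\Big(\frac1\beta+\frac1{1-\beta}\Big)<\sum_Q\Big(\frac{\pi\sqrt d}{6a}+3\Big).
\]
Since $1/\beta>1$, this implies
\begin{equation}\label{eq:key}
\frac1{1-\beta}<\frac{\pi\sqrt d}{6h}\sum_Q\frac1a+2.
\end{equation}
Now $\pi/6<0.524$ and $\sqrt d>17000$, so by Lemma~\ref{lem:h},
\[
\frac1{(1-\beta)\sqrt d}<0.524\cdot0.136+\frac2{17000}<0.0714<\frac1{14}.
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:t2}}\label{sec-t2}

\subsection{Inert primes}

The next lemma is a form of OpenAI's Frobenius argument \cite{OpenAI}, and we follow the accounts of Granville \cite{Granville} and Guo \cite{Guo}. The determinant and the bound for its entries are as in \cite{Granville}, and the rectangle of monomials is as in \cite{Guo}. Guo attributes the change of basis to Green and the auxiliary prime to van Dijk, and both authors also credit Barreto. We use exactly as many points as make the matrix square, and we accept crude constants, so that small primes $q$ need no separate treatment.

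\begin{lemma}\label{lem:inert}
For $x\geq1$,
\[
\sum_{\substack{p\leq x\\ \chi(p)=-1}}\frac{\log p}p\leq\frac34\log(xd)+9.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of odd primes $p\leq x$ with $\chi(p)=-1$. We may assume that it is nonempty. Let $q$ be its largest element, and put $r=\lceil q/4\rceil$ and $R=\Z[\sqrt{-d}]$. Choose a set $A$ of $q$ numbers $u+v\sqrt{-d}$ with integers $0\leq u,v<\sqrt q$. They are distinct in the field $R/qR$, and their absolute values are at most $W:=\sqrt{2qd}$. For $F\in\Z[X,Y]$, define the row vector
\[
V(F):=\big((\partial_X^nF)(\alpha,\bar\alpha)\big)_{\alpha\in A,\ 0\leq n<r}\in R^{qr}.
\]
Let $\Delta$ be the determinant with rows $V(X^iY^j)$, where $0\leq i<q$ and $0\leq j<r$.

For $p\in\mathcal P$, let $I_p$ be the ideal $(p,X^p-Y)$ of $\Z[X,Y]$. It is stable under $\partial_X$, and so are its powers. By Euler's criterion, $\alpha^p\equiv\bar\alpha\pmod{pR}$ for all $\alpha\in R$. Hence
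\begin{equation}\label{eq:frob}
F\in I_p^k\quad\Longrightarrow\quad V(F)\equiv0\pmod{p^k}.
\end{equation}

\emph{Nonvanishing.} By \eqref{eq:frob}, $V(X^iY^j)\equiv V(X^{i+qj})\pmod q$, and $i+qj$ runs through $0,\dots,qr-1$. As $r\leq q$, a linear dependence among these rows over $R/qR$ would give a nonzero polynomial of degree less than $qr$ with $q$ distinct roots of multiplicity at least $r$. So $\Delta\neq0$.

\emph{Divisibility.} Fix $p\in\mathcal P$ and write $k_i=\lfloor i/p\rfloor$. Whenever $j+k_i<r$, replace $X^iY^j$ by $X^{i-pk_i}Y^j(X^p-Y)^{k_i}$. This adds to it only monomials from our list that have smaller degree in $X$, so $\Delta$ is unchanged. By \eqref{eq:frob}, the new row is divisible by $p^{k_i}$. For each $i$, at least $r-k_i$ rows are replaced. Thus $p^{e_p}$ divides $\Delta$ in $R$ for some integer $e_p\geq0$ with
\[
e_p\geq\sum_{i<q}k_i(r-k_i)\geq r\Big(\frac{q^2}{2p}-q\Big)-\frac{q^3}{3p^2}\geq\frac{q^2r}2\Big(\frac1p-\frac2q-\frac3{p^2}\Big).
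\]
Here we used $(i-p+1)/p\leq k_i\leq i/p$ and $q\leq4r$.

\emph{Size.} The entry in row $(i,j)$ and column $(\alpha,n)$ has absolute value at most $q^nW^{i+j-n}\leq W^{i+j+n}$. Expanding the determinant and using $r-1<q/4$, we obtain
\[
|\Delta|\leq(qr)!\,W^{qr((q-1)/2+r-1)}\leq\big(q^2W^{3q/4}\big)^{qr}.
\]

Nonzero elements of $R$ have absolute value at least $1$, so $\sum_{p\in\mathcal P}e_p\log p\leq\log|\Delta|$. Dividing by $q^2r/2$ gives
\[
\sum_{p\in\mathcal P}\frac{\log p}p\leq\frac34\log(2qd)+\frac{4\log q}q+\frac2q\sum_{p\leq q}\log p+3\sum_{n\geq3}\frac{\log n}{n^2}.
\]
The last three terms are less than $1.5$, $2.8$ and $3$ respectively; for the middle one we use Chebyshev's bound $\prod_{p\leq q}p<4^q$. The factor $2$ in the logarithm and the prime $p=2$ together contribute less than $1$. Since $q\leq x$, the lemma follows.
\end{proof}

\subsection{Final steps}

Mertens' theorem gives $\sum_{p\leq x}(\log p)/p\geq\log x-2$ for $x\geq1$ (see \cite{Mertens}), and clearly $\sum_{p\mid d}(\log p)/p\leq\frac12\log d$. Now $-\chi(p)+1$ equals $2$ if $\chi(p)=-1$, equals $1$ if $p\mid d$, and vanishes otherwise. So Lemma~\ref{lem:inert} yields
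\[
E(x):=-\sum_{p\leq x}\frac{\chi(p)\log p}p\leq\frac12\log x+2\log d+20.
\]
Let $0<\eta<2$ and $\sigma=1+\eta$. We apply $-w/(1-w)\leq-w$ with $w=\chi(p)p^{-\sigma}$ in the logarithmic derivative of the Euler product, and then sum by parts:
\[
\frac{L'}L(\sigma,\chi)\leq-\sum_p\frac{\chi(p)\log p}{p^\sigma}=\eta\int_1^\infty\frac{E(x)}{x^{1+\eta}}\,dx\leq\frac1{2\eta}+2\log d+20.
\]
On the other hand, the Hadamard product \cite[Chapter~12]{Davenport} gives
\[
\sum_\rho\re\frac1{\sigma-\rho}=\frac{L'}L(\sigma,\chi)+\frac12\log\frac d\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac{\sigma+1}2\Big),
\]
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$. Every term on the left is positive, and $\frac{\Gamma'}\Gamma(\frac{\sigma+1}2)\leq\frac{\Gamma'}\Gamma(2)<1<\log\pi$. Keeping only $\rho=\beta$, we get
\[
\frac1{\eta+1-\beta}\leq\frac1{2\eta}+\frac52\log d+20.
\]
With $\eta=2(1-\beta)$ this reads $\frac1{12(1-\beta)}\leq\frac52\log d+20$, which is Theorem~\ref{thm:t2}. \qed

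\section{Concluding remarks}\label{sec-conc}

Watkins' theorem affects only the constant in the first proof. With the trivial bound $1/a\leq1$, inequality \eqref{eq:key} already gives $1-\beta>1.9/\sqrt d$ for $d>3\cdot10^8$. To reach $6.5$ it is enough to know that $h\geq20$: repeating the proof of Lemma~\ref{lem:h} with $6$ in place of $14$ then bounds the average of $1/a$ by $\frac16+\frac18=\frac7{24}$.

Some arithmetic input such as \cite{Watkins2} or Lemma~\ref{lem:inert} is to be expected, because the constant $6.5$ itself forces $h\geq4$ for all effectively large $d$. To see this, suppose that $h\leq3$ and take $s=1-6.5/\sqrt d$. For the principal form,
\[
\int_1^\infty\varphi(t)t^{s-1}dt=2\Big(\frac y\pi\Big)^s\Gamma(s)\zeta(2s)+O(\sqrt y)=\Big(\frac\pi6+o(1)\Big)\sqrt d.
\]
Since $\pi/6>3/6.5$, the right side of \eqref{eq:hecke} is positive at this $s$ when $d$ is large. It tends to $-\infty$ as $s\to1^-$, so $L(s,\chi)$ would have a zero with $1-\beta<6.5/\sqrt d$.

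\begin{thebibliography}{99}
\small

\bibitem{Banks} W.~D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483 (2026).

\bibitem{BG} P.~T. Bateman and E. Grosswald, \emph{On Epstein's zeta function}, Acta Arith. 9 (1964), 365--373.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{GS} D.~M. Goldfeld and A. Schinzel, \emph{On Siegel's zero}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 571--583.

\bibitem{Granville} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179 (2026).

\bibitem{GrSt} A. Granville and H.~M. Stark, \emph{ABC implies no ``Siegel zeros'' for $L$-functions of characters with negative discriminant}, Invent. Math. 139 (2000), 509--523.

\bibitem{Guo} V.~Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476 (2026).

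\bibitem{Haneke} W. Haneke, \emph{\"Uber die reellen Nullstellen der Dirichletschen $L$-Reihen}, Acta Arith. 22 (1973), 391--421.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Kerr} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099 (2026).

\bibitem{Low} M.~E. Low, \emph{Real zeros of the Dedekind zeta function of an imaginary quadratic field}, Acta Arith. 14 (1968), 117--140.

\bibitem{Mertens} F. Mertens, \emph{Ein Beitrag zur analytischen Zahlentheorie}, J. Reine Angew. Math. 78 (1874), 46--62.

\bibitem{OpenAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Pintz} J. Pintz, \emph{Elementary methods in the theory of $L$-functions, II}, Acta Arith. 31 (1976), 273--289.

\bibitem{RR} D. Ralaivaosaona and F.~B. Razakarinoro, \emph{An explicit upper bound for Siegel zeros of imaginary quadratic fields}, arXiv:2001.05782 (2020).

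\bibitem{Tafula} C. T\'afula, \emph{On Landau--Siegel zeros and heights of singular moduli}, arXiv:1911.07215.

\bibitem{Watkins1} M. Watkins, \emph{Real zeros of real odd Dirichlet $L$-functions}, Math. Comp. 73 (2004), 415--423.

\bibitem{Watkins2} M. Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. 73 (2004), 907--938.

\end{thebibliography}

\end{document}
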